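\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The two-table theorem for arbitrary weights]{The two-table theorem for the disordered Chinese restaurant process with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chinese restaurant process in which tables carry i.i.d.\ weights. Bj\"ornberg, Mailler, M\"orters and Ueltschi proved, for weight distributions in an extreme value class and subject to further tail conditions, that almost surely two tables seat all but a vanishing proportion of the customers. We show that this holds if and only if the weight distribution has no atom at its essential supremum. The same condition is necessary and sufficient for the share of the largest table to tend to one in probability. For every such distribution we also give an integral test for the almost sure rate at which the share of the remaining tables vanishes.
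\end{abstract}

\maketitle

\section{Introduction}

When popularity feeds on itself and better competitors keep appearing, one expects a succession of near-monopolies, each displaced by the next. It is less clear whether each takeover is a duel, or whether three or more competitors occasionally share the market. We answer this question for the disordered Chinese restaurant process of Bj\"ornberg, Mailler, M\"orters and Ueltschi~\cite{BMMU}.

In this process each table receives a random weight with distribution $\mu$. An occupied table attracts the next customer in proportion to its weight times its occupancy, and a parameter $\theta>0$ governs the opening of new tables. With constant weights this is the process of Dubins and Pitman, whose ranked table frequencies have a Poisson--Dirichlet limit, see~\cite{Aldous,Pitman}.

Disorder changes this picture. For absolutely continuous $\mu$ in the domain of attraction of an extreme value law, subject to an integrability condition, \cite{BMMU} gives a \emph{one-table theorem}: the share of the largest table tends to one in probability. Its main result is the \emph{two-table theorem}: the joint share of the two largest tables tends to one almost surely. This is proved in three cases:
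\begin{itemize}[leftmargin=*]
\item the Fr\'echet class;
\item the Weibull class with index $\alpha>1$, which leaves out, for instance, uniform weights;
\item the part of the Gumbel class that satisfies additional second-order tail estimates.
\end{itemize}
We know of no later extension. Two questions therefore remain:
\smallskip

\emph{For which weight distributions do two tables suffice? How many customers sit elsewhere?}
\smallskip

Our main results are the following.
\begin{itemize}[leftmargin=*]
\item The one-table and two-table theorems hold \emph{exactly} when $\mu$ has no atom at its essential supremum, see Proposition~\ref{prop:atom} and Theorems~\ref{thm:one} and~\ref{thm:two}. No density and no regularity of the tail is needed.
\item For every such $\mu$, an integral test decides which rates of decay the share of the remaining tables obeys almost surely, see Theorem~\ref{thm:test}.
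\end{itemize}
The method also gives a weak form of the ageing conjectured in~\cite{BMMU}, see Proposition~\ref{prop:ageing}.

The prototype of these results is the two cities theorem of K\"onig, Lacoin, M\"orters and Sidorova~\cite{KLMS} for the parabolic Anderson model with Pareto potential. That the number two does not depend on the disorder should not be taken for granted. For the Bouchaud trap model on the half-line with slowly varying traps, Croydon and Muirhead~\cite{CM} showed that the number of sites needed for almost sure localisation can be any integer from two upwards, depending on the tail.

From~\cite{BMMU} we take the embedding into continuous time, in which the logarithm of each table size is close to a straight line, and the idea of studying the gap between the highest and third highest line with Mecke's formula. Related methods appear in~\cite{DMM,MMS}. In~\cite{BMMU} this gap is estimated on a grid of times and then interpolated, which is where the restriction $\alpha>1$ arises. We count \emph{tables} instead of times. If three lines are ever close to the top together, then the one with the middle slope almost touches the upper envelope of all the others, and never rises far above it. Given the other lines, this confines its birth time to an interval of bounded length. Since tables are born at a constant rate, the expected number of such lines in the entire history is finite, whatever $\mu$ is.

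We define the model in Section~\ref{sub:def} and state the results in Section~\ref{sub:main}.

\subsection{Mathematical definition of the model}\label{sub:def}
Let $\theta>0$, let $\mu$ be a probability measure on $(0,\infty)$, and let $W,W_1,W_2,\dots$ be i.i.d.\ with law $\mu$. We write $S_i(n)$ for the occupancy of table $i$ when $n$ customers are present. The first customer sits at table~$1$. Given the weights and the past, customer $n+1$
\begin{itemize}[leftmargin=*]
\item joins the occupied table $i$ with probability $W_iS_i(n)/(\theta+\sum_jW_jS_j(n))$,
\item or opens the first empty table with probability $\theta/(\theta+\sum_jW_jS_j(n))$.
\end{itemize}
Let $S^{(1)}(n)\ge S^{(2)}(n)\ge\dots$ be the ranked occupancies, and let $M\in(0,\infty]$ be the essential supremum of $\mu$. We make a single assumption.

\begin{assumption}\label{H}
Either $M=\infty$, or $\mu(\{M\})=0$.
\end{assumption}

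It cannot be weakened, as the following simple fact shows. The proof is in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:atom}
If Assumption~\ref{H} fails, then $(S^{(k)}(n)/n)_{k\ge1}$ converges almost surely in $\ell^1$. The limit has the Poisson--Dirichlet law with parameter $\theta\mu(\{M\})/M$, and in particular infinitely many positive entries.
\end{proposition}

\subsection{Main results}\label{sub:main}
We begin with the behaviour at a typical time.

\begin{theorem}[One table]\label{thm:one}
Under Assumption~\ref{H}, $S^{(1)}(n)/n\to1$ in probability as $n\to\infty$.
\end{theorem}

The next theorem is our main result.

\begin{theorem}[Two tables]\label{thm:two}
Under Assumption~\ref{H},
\[
\frac{S^{(1)}(n)+S^{(2)}(n)}{n}\to1\qquad\text{almost surely as }n\to\infty.
\]
Moreover, almost surely, the set of limit points of $(S^{(k)}(n)/n)_{k\geq1}$ in $\ell^1$ is
$\{(s,1-s,0,0,\dots)\colon \frac12\le s\le1\}$.
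\end{theorem}

To quantify this convergence, let $R(n)=n-S^{(1)}(n)-S^{(2)}(n)$. We call $g\colon(0,\infty)\to(0,\infty)$ a \emph{gauge} if $g$ is non-decreasing and unbounded, and $g(x)/x$ is non-increasing and tends to zero as $x\to\infty$. A gauge is continuous and satisfies $g(cx)\le cg(x)$ for $c\ge1$. Fix $w_0\in(0,M)$ and define
\begin{align*}
r(w)&=\theta\,\EE\Big[\Big(\frac1w-\frac1W\Big)_{\!+}\Big]\qquad(0<w<M),\\
J(g)&=\int_{[w_0,M)}g\Big(\frac1{r(w)}\Big)\,\EE\Big[\frac1W\,\Big|\,W\ge w\Big]\,\mu(\mathrm dw).
\end{align*}
Whether $J(g)$ is finite depends neither on $w_0$ nor on $\theta$.

\begin{theorem}[Integral test]\label{thm:test}
Under Assumption~\ref{H}, for every gauge $g$, almost surely,
\[
\liminf_{n\to\infty}\frac{\log(n/R(n))}{g(\log n)}=
\begin{cases}\infty&\text{if }J(g)<\infty,\\ 0&\text{if }J(g)=\infty.\end{cases}
\]
\end{theorem}

For example, if the weights are uniform on $(0,1)$, then the bound
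\[
R(n)\le n\exp\big(-\sqrt{\log n}\,/(\log\log n)^{\beta}\big)
\]
holds almost surely for all large $n$ when $\beta>1$, and almost surely fails infinitely often when $\beta\le1$. Appendix~\ref{app:examples} has further examples, and shows that no gauge works for all $\mu$.

The three theorems are deduced in Section~\ref{sec:CT} from corresponding results on a Poisson process of lines. Assumption~\ref{H} is in force from now on, except in the proof of Proposition~\ref{prop:atom}.

\section{The process in continuous time}\label{sec:CT}

We use the embedding of~\cite[Section~2]{BMMU}. Let $\tau_1=0$ and let $\tau_2<\tau_3<\dots$ be the points of a Poisson process of rate $\theta$ on $(0,\infty)$. Let $Y_1,Y_2,\dots$ be Yule processes of rate one, each started from one individual. All these objects are independent of each other and of the weights. Set
\[
Z_i(t)=Y_i(W_i(t-\tau_i))\one_{t\ge\tau_i},\qquad N(t)=\sum_{i\ge1}Z_i(t).
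\]
Table $i$ grows at rate $W_iZ_i(t)$ and new tables open at rate $\theta$. We may therefore assume that $Z_i(t)=S_i(N(t))$ for all $i$ and $t$. Note that $N(t)$ is finite and runs through all positive integers.

\subsection{Notation and setting}
To treat all $\mu$ at once we use quantiles. For $0<q<\theta$ let
\[
\omega(q)=\inf\{w>0\colon\theta\mu((w,\infty))\le q\},\qquad v(q)=1/\omega(q).
\]
We may take $W_i=\omega(Q_i)$ with $Q_i$ i.i.d.\ and uniform on $(0,\theta)$. We call $Q_i$ the \emph{rank} of table~$i$. The function $\omega$ is positive and non-increasing, so small ranks mean large weights, and $\omega(q)\to M$ as $q\downarrow0$. Assumption~\ref{H} says that $\omega(q)<M$ for every $q$. Put
\begin{equation}\label{eq:rho}
m(q)=\int_0^qv(p)\dd p,\qquad \rho(q)=\int_0^q(v(q)-v(p))\dd p=qv(q)-m(q).
\end{equation}
Then $\rho(q)=r(\omega(q))$ is strictly positive and non-decreasing, and tends to zero as $q\downarrow0$. The function $m(q)/q$ is non-decreasing.

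Let $q_0=\theta/2$ and let $\Pi$ be a Poisson process on $\mathbb S=(0,\infty)\times(0,q_0)$ with Lebesgue intensity. Almost surely its points differ from each other in both coordinates. We identify a point $z=(\sigma_z,q_z)$ with the line
\[
\ell_z(t)=\omega(q_z)(t-\sigma_z),
\]
and define the \emph{envelope} $\Lambda(t)=\max_{z\in\Pi}\ell_z(t)$ for $t\ge0$. All slopes are at least $\omega(q_0)$, so at any time only finitely many lines exceed a given height. Thus $\Lambda$ is convex, piecewise linear and strictly increasing. The slopes have supremum $M$, whence
\begin{equation}\label{eq:slope}
\Lambda(t)/t\to M\qquad\text{almost surely}.
\end{equation}
The envelope reaches the \emph{level} $L\ge0$ at time
\[
T(L)=\min_{z\in\Pi}\big(\sigma_z+Lv(q_z)\big).
\]
The \emph{leader} $I(L)$ is the point attaining this minimum, with ties resolved in favour of the smallest rank. We write $Q(L)$ for its rank. This is a non-increasing, right-continuous step function, and $Q(L)\to0$ by~\eqref{eq:slope}. We add the argument $\xi$ to $\Lambda$ or $T$ when $\Pi$ is replaced by another configuration $\xi$.

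A line $z$ is \emph{$x$-close at time $t$} if $\Lambda(t)-\ell_z(t)\le x$. The \emph{gaps}
\[
0=\gamma_1(L)\le\gamma_2(L)\le\gamma_3(L)\le\dots
\]
are the numbers $L-\ell_z(T(L))$, $z\in\Pi$, in increasing order.

Our main tool is Mecke's formula~\cite[Theorems~4.1 and~4.4]{LP}. For non-negative measurable $f,f_1,f_2$,
\[
\EE\sum_{z\in\Pi}f(z,\Pi\setminus\{z\})=\int_{\mathbb S}\EE f(z,\Pi)\dd z,
\qquad
\EE\sum_{z\ne z'\in\Pi}f_1(z)f_2(z')=\int_{\mathbb S} f_1\int_{\mathbb S} f_2 .
\]

\subsection{Results in continuous time}
The first result says that the lines describe the table sizes up to a negligible error. It is proved in Appendix~\ref{app:proofs}. We set $Z_i\equiv0$ for $i\le0$.

\begin{proposition}\label{prop:coupling}
One can couple the restaurant with $\Pi$, and label the points as $\Pi=\{z_i\colon i\in\mathcal I\}$ with $\mathcal I\subset\mathbb Z$, so that the following holds. Almost surely there is $\eps>0$ such that, for all large $t$,
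\[
\sum_{i\in\mathbb Z}\big|Z_i(t)-\one_{i\in\mathcal I}\,\ee^{\ell_{z_i}(t)}\big|\le \ee^{(1-\eps)\Lambda(t)} .
\]
\end{proposition}

The next three theorems concern $\Pi$ alone. They are proved in Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:test}.

\begin{theorem}\label{th:one}
As $L\to\infty$, $\inf_{|L'-L|\le1}\gamma_2(L')\to\infty$ in probability.
\end{theorem}

\begin{theorem}\label{th:two}
Almost surely, $\gamma_3(L)\to\infty$ as $L\to\infty$, and there is a random $C<\infty$ such that $\sum_{k\ge3}\ee^{-\gamma_k(L)}\le C\ee^{-\gamma_3(L)/2}$ for all $L\ge0$.
\end{theorem}

\begin{theorem}\label{th:test}
For every gauge $g$, almost surely, $\liminf_{L\to\infty}\gamma_3(L)/g(L)$ equals $\infty$ if $J(g)<\infty$, and equals $0$ if $J(g)=\infty$.
\end{theorem}

To return to discrete time, write $n=N(t)$ and $L=\Lambda(t)$. Sorting two non-negative sequences does not increase their $\ell^1$-distance. So Proposition~\ref{prop:coupling} gives, almost surely for large $t$,
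\begin{equation}\label{eq:ranked}
\sum_{k\ge1}\big|\ee^{-L}S^{(k)}(n)-\ee^{-\gamma_k(L)}\big|\le\ee^{-\eps L}.
\end{equation}
By Theorem~\ref{th:two} it follows that $n\ee^{-L}=1+\ee^{-\gamma_2(L)}+o(1)$. Hence, for large $t$,
\begin{equation}\label{eq:level}
|L-\log n|\le1
\end{equation}
and
\begin{equation}\label{eq:R}
\ee^{-1}\big(\ee^{-\gamma_3(L)}-\ee^{-\eps L}\big)\le\frac{R(n)}n\le \ee\,\big(C\ee^{-\gamma_3(L)/2}+\ee^{-\eps L}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By \eqref{eq:ranked}, \eqref{eq:level} and Theorem~\ref{th:two}, almost surely,
\[
1-\frac{S^{(1)}(n)}n\le\exp\Big(1-\inf_{|L'-\log n|\le1}\gamma_2(L')\Big)+o(1).
\]
The right-hand side tends to zero in probability by Theorem~\ref{th:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The convergence follows from \eqref{eq:R} and Theorem~\ref{th:two}. It remains to show that the limit points of $f(n)=S^{(1)}(n)/n$ fill $[\frac12,1]$. The convergence gives $\liminf f\ge\frac12$, and Theorem~\ref{thm:one} gives $\limsup f=1$ almost surely.

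For each $i$ we have $Z_i(t)=O(\ee^{W_it})$, while $t^{-1}\log N(t)\to M>W_i$ by \eqref{eq:slope} and~\eqref{eq:level}. So no table remains the largest forever. Customers arrive one at a time, so $S^{(1)}(n)=S^{(2)}(n)$ infinitely often, and $\liminf f=\frac12$. Since $|f(n+1)-f(n)|\le1/n$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By \eqref{eq:level} we have $g(L)/g(\log n)\to1$, and $g(L)=o(L)$. If $J(g)<\infty$, combine Theorem~\ref{th:test} with the upper bound in~\eqref{eq:R}. If $J(g)=\infty$, use the lower bound in~\eqref{eq:R} along a sequence of levels on which $\gamma_3(L)/g(L)\to0$.
\end{proof}

\section{One-table result: Proof of Theorem~\ref{th:one}}\label{sec:one}

The following estimate takes the place of extreme value asymptotics.

\begin{lemma}\label{lem:T}
For all $L\ge0$, $q\in(0,q_0)$ and $y\in\mathbb R$,
\[
\PP\big(T(L)\ge Lv(q)+y\big)\le\ee^{-L\rho(q)-qy}.
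\]
\end{lemma}

\begin{proof}
On this event $\Pi$ has no point $(\sigma,p)$ with $p<q$ and $\sigma<L(v(q)-v(p))+y$. The set of such points has area
\[
\int_0^q\big(L(v(q)-v(p))+y\big)_+\dd p\ge L\rho(q)+qy.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Fix $x>0$. If $\gamma_2(L)\le x$, then some $z\in\Pi$ other than the leader satisfies
\[
0\le\sigma_z+Lv(q_z)-T(L,\Pi\setminus\{z\})\le xv(q_z).
\]
Given $q_z=q$ and the other points, this restricts $\sigma_z$ to an interval of length $xv(q)$. The interval misses $(0,\infty)$ unless the other points have $T(L)\ge(L-x)v(q)$. By Mecke's formula and Lemma~\ref{lem:T},
\[
\PP(\gamma_2(L)\le x)\le x\int_0^{q_0}v(q)\,\ee^{-L\rho(q)+xqv(q)}\dd q .
\]
Since $v$ is bounded on $(0,q_0)$ and $\rho>0$, this tends to zero by dominated convergence. Finally, the height $L-\gamma_2(L)$ of the second highest line increases with $L$. Hence $\gamma_2(L')\ge\gamma_2(L+1)-2$ whenever $|L'-L|\le1$.
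\end{proof}

\section{Two-table theorem: Proof of Theorem~\ref{th:two}}\label{sec:two}

For $z\in\mathbb S$ and a configuration $\xi$, define the \emph{clearance}
\[
G(z,\xi)=\inf_{t\ge0}\big(\Lambda(t,\xi)-\ell_z(t)\big).
\]
For $z\in\Pi$ we write $G_z=G(z,\Pi\setminus\{z\})$. This is finite, because $\Pi$ contains lines steeper than $\ell_z$. If $G_z>0$, it is the distance by which $z$ misses the lead. If $G_z<0$, then $|G_z|$ is the largest margin by which $z$ ever leads.

The clearance is an affine function of $\sigma_z$ with slope $\omega(q_z)$. Hence, for every measurable $\phi\ge0$ and every $q\in(0,q_0)$,
\begin{equation}\label{eq:shift}
\int_0^\infty\phi\big(G((\sigma,q),\Pi)\big)\dd\sigma\le v(q)\int_{\mathbb R}\phi(y)\dd y .
\end{equation}

\begin{lemma}\label{lem:middle}
Let $a,z,b\in\Pi$ satisfy $q_a>q_z>q_b$. If all three are $x$-close at the same time $t$, then $|G_z|\le x$.
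\end{lemma}

\begin{proof}
First, $G_z\le\Lambda(t)-\ell_z(t)\le x$. Next, $\ell_b-\ell_z$ is non-decreasing and $\ell_a-\ell_z$ is non-increasing, and both are at least $-x$ at time $t$. Therefore $\ell_b-\ell_z\ge-x$ on $[t,\infty)$ and $\ell_a-\ell_z\ge-x$ on $[0,t]$. This gives $G_z\ge-x$.
\end{proof}

\begin{lemma}\label{lem:finite}
Almost surely, $\Xi:=\sum_{z\in\Pi}(1+|G_z|)^{-2}<\infty$.
\end{lemma}

\begin{proof}
Mecke's formula and \eqref{eq:shift} give $\EE\,\Xi\le2\int_0^{q_0}v(q)\dd q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
For every $x>0$, the set $\{z\in\Pi\colon|G_z|\le x\}$ has at most $\Xi(1+x)^2$ elements. By \eqref{eq:slope}, $\Lambda(t)-\ell_z(t)\to\infty$ for each of them. So from some time on none of them is $x$-close. By Lemma~\ref{lem:middle}, at most two lines are $x$-close at any later time. Thus $\gamma_3(L)\to\infty$.

Now let $k\ge3$, $L\ge0$ and $x=\gamma_k(L)$. At least $k$ lines are $x$-close at time $T(L)$. Lemma~\ref{lem:middle} applies to all of them except the two of extreme rank. Hence $k-2\le\Xi(1+\gamma_k(L))^2$, and
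\[
\sum_{k\ge3}\ee^{-\gamma_k(L)}\le\ee^{-\gamma_3(L)/2}\sum_{k\ge3}\ee^{-\gamma_k(L)/2}
\le\ee^{-\gamma_3(L)/2}\sum_{j\ge1}\exp\Big(\tfrac12-\tfrac12\sqrt{j/\Xi}\Big).
\]
The last series is finite and does not depend on $L$.
\end{proof}

\section{Integral test: Proof of Theorem~\ref{th:test}}\label{sec:test}

Fix a gauge $g$. For $k\ge k_0$, where $k_0$ is large, choose $L_k$ with $g(L_k)=2^k$. Then $L_k\uparrow\infty$ and $2^k=o(L_k)$. Let
\[
h(q)=g(1/\rho(q)),\qquad J^*=\int_0^{q_0}h(q)\frac{m(q)}q\dd q .
\]
The function $h$ is non-increasing, $h(q)\rho(q)\to0$ as $q\downarrow0$, and
\begin{equation}\label{eq:gh}
g(L)\le h(q)\max\{1,L\rho(q)\}\qquad\text{for all }L>0,\ q\in(0,q_0).
\end{equation}

We first check that $J^*<\infty$ if and only if $J(g)<\infty$. Let $q_-\le q\le q_+$ be the endpoints of the maximal interval containing $q$ on which $\omega$ is constant. Then $\EE[1/W\mid W\ge\omega(q)]=m(q_+)/q_+$. So $\theta J(g)$ is the integral of $h(q)m(q_+)/q_+$ over an interval with left endpoint $0$. Where $q_-=q_+$, this is the integrand of $J^*$. If $q_-<q_+$, then $h$ is constant and $m$ is affine on $(q_-,q_+)$, so the mean of $m(q)/q$ over this interval lies between $m(q_+)/(2q_+)$ and $m(q_+)/q_+$. Both integrands are bounded away from any neighbourhood of $0$, and the equivalence follows.

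Every positive multiple of $g$ is a gauge, and $J$ is linear in $g$. It therefore suffices to study the event
\[
\mathcal E=\{\gamma_3(L)\le g(L)\text{ for arbitrarily large }L\}.
\]
We show that $\PP(\mathcal E)=0$ if $J^*<\infty$ in Section~\ref{sub:conv}, and that $\PP(\mathcal E)=1$ if $J^*=\infty$ in Section~\ref{sub:div}.

\subsection{The convergent case}\label{sub:conv}
We start with a quantitative version of the argument of Section~\ref{sec:two}.

\begin{lemma}\label{lem:future}
For all $L,x>0$,
\[
\PP\big(\gamma_3(L')\le x\text{ for some }L'\ge L+x\big)\le2x\int_0^{q_0}\frac{m(q)}q\,\ee^{-L\rho(q)+xqv(q)}\dd q .
\]
\end{lemma}

\begin{proof}
Suppose that $a,z,b$, with $q_a>q_z>q_b$, are $x$-close at time $t'=T(L')$, where $L'\ge L+x$. Then $|G_z|\le x$ by Lemma~\ref{lem:middle}. Let $t=T(L,\Pi\setminus\{z\})$. Since $\ell_a(t')\ge L$, we have $t\le t'$. We claim that there is $d\in\Pi\setminus\{z\}$ with
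\[
q_d>q_z\qquad\text{and}\qquad\ell_d(t)\ge L-x.
\]
Indeed, choose $c\in\Pi\setminus\{z\}$ with $\ell_c(t)=L$. If $q_c>q_z$, take $d=c$. Otherwise $q_c<q_a$, so that $L-\ell_a(t)\le\ell_c(t')-\ell_a(t')\le x$, and we take $d=a$.

We bound the probability by the expected number of such pairs $(z,d)$. Apply Mecke's formula to $z$, use \eqref{eq:shift} with $\phi=\one_{[-x,x]}$, and integrate over $q_z<q_d$. This gives the bound
\[
2x\,\EE\sum_{d\in\Pi}m(q_d)\one\big\{\sigma_d+(L-x)v(q_d)\le T(L)\big\}.
\]
Removing $d$ can only increase $T(L)$. By Mecke's formula and Lemma~\ref{lem:T}, the bound is therefore at most
\[
2x\int_0^{q_0}m(q)\int_0^\infty\ee^{-L\rho(q)-q(\sigma-xv(q))}\dd\sigma\dd q .
\]
Evaluating the inner integral completes the proof.
\end{proof}

The term $xqv(q)$ in the exponent is controlled by the next lemma.

\begin{lemma}\label{lem:small}
If $J^*<\infty$, then $h(q)qv(q)\to0$ as $q\downarrow0$.
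\end{lemma}

\begin{proof}
For $p\le q$ we have $m(p)\ge(m(q)-(q-p)v(q))_+$, and also $m(q)\le qv(q)$. Hence $\int_0^qm(p)\dd p\ge m(q)^2/(2v(q))$. Using \eqref{eq:rho} and the monotonicity of $h$,
\[
\int_0^qh(p)\frac{m(p)}p\dd p\ge\frac{h(q)m(q)^2}{2qv(q)}=\frac{(h(q)m(q))^2}{2\big(h(q)m(q)+h(q)\rho(q)\big)} .
\]
The left-hand side and $h(q)\rho(q)$ both tend to zero. This forces $h(q)m(q)\to0$, and the claim follows from $qv(q)=m(q)+\rho(q)$.
\end{proof}

\begin{proof}[Proof that $\PP(\mathcal E)=0$ if $J^*<\infty$]
Let $x_k=2^{k+2}$, and let $E_k$ be the event in Lemma~\ref{lem:future} with $L=L_k$ and $x=x_k$. For $L'\in[2L_k,2L_{k+1}]$ and large $k$ we have $g(L')\le x_k$ and $L'\ge L_k+x_k$. So on $\mathcal E$ infinitely many $E_k$ occur.

By Lemma~\ref{lem:small} there is $q_1\in(0,q_0)$ with $h(q)qv(q)\le\frac18$ for $q\le q_1$. For these $q$, \eqref{eq:gh} gives
\[
x_kqv(q)\le\tfrac12+\tfrac12L_k\rho(q).
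\]
For large $k$ the same inequality holds for all $q\in(q_1,q_0)$, because $x_k=o(L_k)$ and $\rho(q)\ge\rho(q_1)>0$. Thus, for large $k$,
\[
\PP(E_k)\le8\sqrt{\ee}\int_0^{q_0}\frac{m(q)}q\,2^k\ee^{-L_k\rho(q)/2}\dd q .
\]
Fix $q$ and put $y_k=2^k/h(q)$. If $y_k>1$, then $L_k\rho(q)\ge y_k$ by~\eqref{eq:gh}. As the $y_k$ form a geometric sequence with ratio $2$,
\[
\sum_{k\ge k_0}2^k\ee^{-L_k\rho(q)/2}\le h(q)\Big(\sum_{y_k\le1}y_k+\sum_{y_k>1}y_k\ee^{-y_k/2}\Big)\le C_0h(q)
\]
for an absolute constant $C_0$. Hence $\sum_k\PP(E_k)<\infty$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{The divergent case}\label{sub:div}
For any $s>0$, finitely many points of $\Pi$ have $\sigma_z\le s$. There are three lines steeper than all of these, so deleting them does not affect the three highest lines at large times. By Kolmogorov's zero--one law, $\PP(\mathcal E)\in\{0,1\}$. It remains to show that $\PP(\mathcal E)>0$ when $J^*=\infty$.

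We write $|\cdot|$ for Lebesgue measure and define, for $u\geq0$,
\[
F(u)=|\{q\in(0,q_0)\colon v(q)\le u\}|,\qquad\psi(u)=\int_0^{q_0}(u-v(q))_+\dd q=\int_0^uF(y)\dd y .
\]
Note that $\psi(v(q))=\rho(q)$. The function $\psi$ is continuous and unbounded, and strictly increasing where it is positive. For $L>0$ define $u_L$ by $\psi(u_L)=1/L$, and set
\[
\kappa_L=F(u_L),\qquad\mathcal C_L=\{(\sigma,q)\in\mathbb S\colon\sigma+Lv(q)\le Lu_L\}.
\]
Then $|\mathcal C_L|=1$, and all points of $\mathcal C_L$ have rank at most $\kappa_L$.

One case can be settled at once. Suppose that $2^km(\kappa_{L_k})>1$ for infinitely many $k$, and let $L=L_k$ for such a $k$. The set
\[
\{(\sigma,q)\colon 0<q<\kappa_L,\ 0<\sigma+Lv(q)-Lu_L\le2^kv(q)\}
\]
lies in $\mathbb S\setminus\mathcal C_L$ and has area $2^km(\kappa_L)>1$. With a probability bounded below uniformly in $k$, it contains three points of $\Pi$ while $\mathcal C_L$ contains none. Then $T(L)>Lu_L$, so the three lines are $2^k$-close at time $T(L)$, and $\gamma_3(L)\le g(L)$. Hence $\PP(\mathcal E)>0$.

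Increasing $k_0$ if necessary, we may from now on assume that
\begin{equation}\label{eq:bounded}
2^km(\kappa_{L_k})\le1\qquad\text{for all }k\ge k_0 .
\end{equation}
The argument has two steps. We show that, with positive probability, the envelope leaves a region of infinite area in which a third line would come close to a change of leader. We then show that such a region contains infinitely many points.

\begin{lemma}\label{lem:second}
If $J^*=\infty$ and \eqref{eq:bounded} holds, then $\sum_{k\ge k_0}2^km(Q(L_k))=\infty$ with positive probability.
\end{lemma}

\begin{proof}
Let
\[
X_k=2^km(Q(L_k))\one\{I(L_k)\in\mathcal C_{L_k}\},\qquad c_k=2^k\int_{\mathcal C_{L_k}}m(q)\dd\sigma\dd q .
\]
By \eqref{eq:bounded}, $X_k\le1$. A point added in $\mathcal C_{L_k}$ becomes the leader at level $L_k$ if $\Pi$ has no point in that set. So Mecke's formula gives $\ee^{-1}c_k\le\EE X_k\le c_k$.

Let $j<k$. Mecke's formula for pairs gives $\EE[X_jX_k;I(L_j)\ne I(L_k)]\le c_jc_k$. If $I(L_j)=I(L_k)$, then $X_jX_k\le2^{j-k}X_k^2\le2^{j-k}X_k$. With $\Sigma_K=\sum_{k=k_0}^Kc_k$ we obtain
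\[
\EE\sum_{k=k_0}^KX_k\ge\ee^{-1}\Sigma_K,\qquad\EE\Big[\Big(\sum_{k=k_0}^KX_k\Big)^2\Big]\le\Sigma_K^2+3\Sigma_K .
\]
If $\Sigma_K\to\infty$, the Paley--Zygmund inequality yields $\PP(\sum_kX_k=\infty)\ge1/(4\ee^2)$, which proves the lemma.

To see that $\Sigma_K\to\infty$, let $H(p)=\int_0^pq^{-1}m(q)\dd q$. Since $m(q)/q$ is non-decreasing,
\[
H(p)\le2\int_{p/2}^p\frac{m(q)}q\dd q\le\frac4p\int_0^pm(q)\dd q .
\]
Hence, with $L=L_k$,
\[
c_k=2^kL\int_0^{u_L}\!\int_0^{F(y)}m(q)\dd q\dd y
\ge\frac{2^kL}4H(\kappa_{2L})\int_{u_{2L}}^{u_L}F(y)\dd y=\frac{2^k}8H(\kappa_{2L}).
\]
If $\rho(q)\le1/(2L)$, then $v(q)\le u_{2L}$ and so $q\le\kappa_{2L}$. Therefore
\[
\sum_{k\ge k_0}c_k\ge\frac18\int_0^{q_0}\frac{m(q)}q\sum_{k\ge k_0}2^k\,\one\Big\{L_k\le\frac1{2\rho(q)}\Big\}\dd q .
\]
For small $q$ the inner sum is not empty, and its last index $k$ satisfies
$2^{k+1}\ge g(1/(2\rho(q)))\ge h(q)/2$. So the inner sum is at least $h(q)/4$, and the integral diverges.
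\end{proof}

\begin{proof}[Proof that $\PP(\mathcal E)>0$ if $J^*=\infty$ and \eqref{eq:bounded} holds]
For $q\in(0,q_0)$ let
\[
\Delta(q)=\max\{2^k\colon k\ge k_0,\ Q(L_k)>q\},
\]
with $\max\varnothing=0$. This is finite because $Q(L)\to0$. Consider the random region
\[
\mathcal D=\mathcal D(\Pi)=\{z\in\mathbb S\colon0<G(z,\Pi)\le\Delta(q_z)\}.
\]

\emph{The area of $\mathcal D$.} Suppose that $\Delta(q)=2^k$. Let $L^*>L_k$ be the first level with $Q(L^*)\le q$, and let $t^*=T(L^*)$. At time $t^*$ the lead passes from a line $a$ of slope at most $\omega(q)$ to a line $b$ of slope at least $\omega(q)$. So the convex function $\Lambda(t)-\omega(q)t$ is minimal at $t^*$, and
\begin{equation}\label{eq:touch}
G((\sigma,q),\Pi)=\ell_a(t^*)-\omega(q)(t^*-\sigma).
\end{equation}
At $\sigma=0$ the right-hand side is negative. The section of $\mathcal D$ at rank $q$ therefore has the full length $\Delta(q)v(q)$. As $\Delta(q)\ge\frac12\sum_{k\ge k_0}2^k\one\{q<Q(L_k)\}$, we get
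\[
|\mathcal D|\ge\frac12\sum_{k\ge k_0}2^km(Q(L_k)).
\]
By Lemma~\ref{lem:second}, $|\mathcal D|=\infty$ with positive probability.

\emph{The number of points in $\mathcal D$.} Adding or removing a line that lies strictly below the envelope changes neither the envelope nor the leaders. Hence $z\in\mathcal D(\Pi\cup\{z\})$ if and only if $z\in\mathcal D(\Pi)$, and in that case the two regions agree. Let $\mathcal N$ be the number of points of $\Pi$ in $\mathcal D$. For each integer $j\ge0$, Mecke's formula gives
\[
\EE\big[|\mathcal D|\,\one\{\mathcal N=j\}\big]=\EE\sum_{z\in\Pi}\one\{z\in\mathcal D,\ \mathcal N=j+1\}\le j+1 .
\]
So $\mathcal N=\infty$ almost surely on $\{|\mathcal D|=\infty\}$.

\emph{Conclusion.} Let $z\in\Pi\cap\mathcal D$, and let $k,L^*,a,b$ be as above for $q=q_z$. The line $z$ never leads, so it differs from $a$ and $b$. By \eqref{eq:touch} it is $2^k$-close at time $t^*$. Thus
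\[
\gamma_3(L^*)\le2^k\le g(L^*).
\]
For any $K$, the points $z$ with $L^*\le K$ satisfy $\ell_z(T(K))\ge-g(K)$, so there are finitely many of them. Hence $\mathcal E$ occurs when $\mathcal N=\infty$.
\end{proof}

This completes the proof of Theorem~\ref{th:test}.

\section{Further discussion}

\subsection*{Related models}
The leaders $I(L)$ correspond to the vertices of the lower left convex hull of the points $(v(q_z),\sigma_z)$. For a homogeneous Poisson process, this vertex process was introduced and shown to be Markov by Groeneboom~\cite{Gro}, and the exponential holding times in the proof below are familiar from that setting. The identity for $\mathcal N$ in Section~\ref{sub:div} is an instance of the spatial Markov property of Poisson hulls and of the resulting Efron-type identities, developed in general by Last and Molchanov~\cite{LM1,LM2}.

\subsection*{Further results}
It is conjectured in~\cite[Section~5]{BMMU} that, for every $\mu$, the periods during which the largest table stays the same increase stochastically with time. We obtain an asymptotic version for the period containing a given time. For $n\le n'$, let $\pi(n,n')$ be the probability that one and the same table is strictly the largest at all times $n,\dots,n'$.

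\begin{proposition}[Ageing]\label{prop:ageing}
Under Assumption~\ref{H}, as $n\to\infty$,
\[
\sup_{n'\ge n}\Big|\pi(n,n')-\EE\big[(n/n')^{\rho(Q(\log n))}\big]\Big|\to0 .
\]
In particular, $\liminf_{n\to\infty}\pi(n,\lfloor n^c\rfloor)\ge1/c$ for every $c>1$.
\end{proposition}

On the logarithmic scale, the remaining reign of the largest table is thus asymptotically exponential with the random rate $\rho(Q(\log n))$. This rate is non-increasing in $n$, so the approximating laws are stochastically increasing.

\begin{proof}
Let $L=\log n$ and $L'=\log n'$. A point $(\sigma,q)$ leads at level $L$ if no point $(\sigma',p)$ has $\sigma'+Lv(p)<\sigma+Lv(q)$. It also leads at level $L'$ if, in addition, no point has
\[
0\le\sigma'+Lv(p)-\sigma-Lv(q)<(L'-L)(v(q)-v(p)).
\]
This second region is disjoint from the first. Its section at rank $p$ is empty if $v(p)\ge v(q)$, and lies in $\{\sigma'\ge\sigma\}$ otherwise. So its area is $(L'-L)\rho(q)$, and Mecke's formula gives
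\[
\PP(I(L)=I(L'))=\EE\,\ee^{-(L'-L)\rho(Q(L))}.
\]

The following event has probability tending to one, uniformly in $n'$:
\begin{itemize}[leftmargin=*]
\item $\gamma_2>2$ on $[L-1,L+1]$ and on $[L'-1,L'+1]$, so that the leader is constant on each of these intervals;
\item whenever $N(t)\ge n$, \eqref{eq:level} holds and the sum in Proposition~\ref{prop:coupling} is at most $\frac14\ee^{\Lambda(t)}$.
\end{itemize}
On this event, the table of the leader is strictly the largest whenever $N(t)\ge n$ and $\gamma_2(\Lambda(t))>2$. So if $I(L)\ne I(L')$, the largest tables at times $n$ and $n'$ differ. If $I(L)=I(L')$, this line exceeds every other by more than $2$ at the times $T(L-1)$ and $T(L'+1)$, and hence in between. Its table is then the largest at all times $n,\dots,n'$. This proves the first claim.

Finally, $\PP(T(L)>Lu)=\ee^{-L\psi(u)}$, so $L\psi(T(L)/L)$ is standard exponential. It dominates $L\rho(Q(L))$, since $T(L)\ge Lv(Q(L))$. Therefore $\EE\,\ee^{-(c-1)L\rho(Q(L))}\ge1/c$.
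\end{proof}

\subsection*{Open problems}
For very heavy tails, such as $\mu((w,\infty))=1/\log w$ for $w\ge\ee$, one has $J(g)<\infty$ for every gauge. Theorem~\ref{thm:test} then does not identify the order of $R(n)$, and it would be interesting to do so. We have also not treated the almost sure form of ageing proposed in~\cite{BMMU}.

\appendix
\section{Proofs of Propositions~\ref{prop:atom} and~\ref{prop:coupling}}\label{app:proofs}

We begin with a bound on the Yule processes. The variable $Y_i(s)$ is geometric with mean $\ee^s$, and the martingale $U(s)=\ee^{-s}Y_i(s)$ converges almost surely and in $L^2$ to a standard exponential variable $\zeta_i$, see~\cite[Chapter~III]{AN}. Comparing variances gives $\EE(\zeta_i-U(k))^2=\ee^{-k}$. By Doob's inequality, $\EE\sup_{s\ge k}(U(s)-\zeta_i)^2\le16\ee^{-k}$. Hence
\[
B_i=\sup_{s\ge0}\ee^{-2s/3}|Y_i(s)-\zeta_i\ee^s|
\]
satisfies $\EE B_i^2\le16\sum_{k\ge0}\ee^{2(k+1)/3-k}<\infty$. Let $D_i=\max\{\zeta_i,1/\zeta_i,B_i\}$. Then $\PP(D_i>i^2)=O(i^{-2})$. So, almost surely,
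\begin{equation}\label{eq:D}
D_i=O(i^2),\qquad\tau_i/i\to1/\theta,\qquad Z_i(t)\le2D_i\ee^{W_i(t-\tau_i)}\one_{t\ge\tau_i}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:atom}]
As $t\to\infty$, $\ee^{-Mt}Z_i(t)\to\zeta_i\ee^{-M\tau_i}\one\{W_i=M\}$ for every $i$. By \eqref{eq:D}, these terms are dominated by the summable sequence $2D_i\ee^{-M\tau_i}$. So the frequencies converge in $\ell^1$, and the limit is carried by the tables of weight $M$. Such tables open at rate $\theta\mu(\{M\})$ and grow at $M$ times their size. Their customers therefore form a classical Chinese restaurant process with parameter $\theta\mu(\{M\})/M$. Its ranked frequencies have the stated limit law, see~\cite[Chapter~3]{Pitman}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Add an independent Poisson process $(\tau_i)_{i\le0}$ of rate $\theta$ on $(-\infty,0)$, with independent marks $(Q_i,\zeta_i)$ distributed as those of the tables, and put $W_i=\omega(Q_i)$. Let
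\[
\sigma_i=\tau_i-v(Q_i)\log\zeta_i,\qquad z_i=(\sigma_i,Q_i),
\]
so that $\ee^{\ell_{z_i}(t)}=\zeta_i\ee^{W_i(t-\tau_i)}$. For fixed marks, $\tau_i\mapsto\sigma_i$ is a translation. By the marking and mapping theorems~\cite[Chapter~5]{LP}, $\{z_i\colon i\ne1\}$ is a Poisson process with Lebesgue intensity on $\mathbb R\times(0,\theta)$. We take $\mathcal I=\{i\ne1\colon z_i\in\mathbb S\}$ and $\Pi=\{z_i\colon i\in\mathcal I\}$.

The exceptional set
\[
\mathcal X=\{1\}\cup\{i\ne1\colon Q_i<q_0,\ \sigma_i\tau_i\le0\}
\]
has expected size $1+m(q_0)\EE|\log\zeta_1|<\infty$. Hence $\bar w=\max\{\omega(q_0),\max_{i\in\mathcal X}W_i\}<M$ almost surely. We split the sum in the proposition into four parts, using \eqref{eq:D} throughout. In particular, the tables born by time $t$ have index $O(t)$.
\begin{itemize}[leftmargin=*]
\item Indices with $i\in\mathcal X$ or $Q_i\ge q_0$ have $W_i\le\bar w$. Their tables have total size $O(t^3\ee^{\bar wt})$. Finitely many of them belong to $\mathcal I$, and for those $\ee^{\ell_{z_i}(t)}\le\ee^{\bar wt}$.
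\item The remaining indices $i\le0$ are not in $\mathcal I$ and contribute nothing.
\item The remaining indices $i\ge2$ are in $\mathcal I$. If $\tau_i\le t$, then
\[
\big|Z_i(t)-\ee^{\ell_{z_i}(t)}\big|\le B_i\zeta_i^{-2/3}\ee^{2\ell_{z_i}(t)/3}\le D_i^2\ee^{2\Lambda(t)/3}.
\]
These terms add up to $O(t^5\ee^{2\Lambda(t)/3})$.
\item If instead $\tau_i>t$, then $Z_i(t)=0$ and $\ee^{\ell_{z_i}(t)}\le D_i\ee^{-\omega(q_0)(\tau_i-t)}$. Splitting at $i=4\theta t$ shows that these terms add up to $O(t^3)$.
\end{itemize}
Since $\Lambda(t)/t\to M>\bar w$ by \eqref{eq:slope}, the total is at most $\ee^{(1-\eps)\Lambda(t)}$ for some $\eps>0$ and all large $t$.
\end{proof}

\section{Examples of weight distributions}\label{app:examples}

We evaluate the test of Theorem~\ref{thm:test} using $r(w)=\theta\int_w^M\mu((y,\infty))\,y^{-2}\dd y$. Throughout, $\alpha>0$, and gauges are specified only for large arguments. In all examples below, $\EE[1/W\mid W\ge w]\asymp1/w$ as $w\uparrow M$.

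\begin{example}[Weibull]
Let $\mu((1-x,1))=x^\alpha$ for $x\in(0,1)$. Then $r(1-x)\asymp x^{1+\alpha}$, so $J(g)<\infty$ if and only if $\int^\infty g(L)L^{-1-\alpha/(1+\alpha)}\dd L<\infty$. For $g(L)=L^{\alpha/(1+\alpha)}(\log L)^{-\beta}$ this means $\beta>1$.
\end{example}

\begin{example}[Gumbel]
Let $\mu((w,\infty))=\exp(-w^\alpha)$ for $w>0$. Then $r(w)\asymp w^{-1-\alpha}\exp(-w^\alpha)$, so $J(g)<\infty$ if and only if $\int^\infty g(L)L^{-2}\log L\dd L<\infty$. For $g(L)=L(\log L)^{-\beta}$ this means $\beta>2$.
\end{example}

\begin{example}[Fr\'echet]
Let $\mu((w,\infty))=w^{-\alpha}$ for $w\ge1$. Then $r(w)\asymp w^{-1-\alpha}$, so $J(g)<\infty$ if and only if $\int^\infty g(L)L^{-2}\dd L<\infty$. For $g(L)=L(\log L)^{-\beta}$ this means $\beta>1$.
\end{example}

\begin{example}[No extreme value class]
Let $\mu((1-x,1))=(\log(\ee/x))^{-\alpha}$ for $x\in(0,1)$. Then $r(1-x)\asymp x(\log(\ee/x))^{-\alpha}$. For $g(L)=(\log L)^\beta$ with $\beta>0$, we have $J(g)<\infty$ if and only if $\beta<\alpha$.
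\end{example}

\begin{example}[No universal rate]
Given a gauge $g$, let $\mu=\sum_{k\ge1}2^{-k}\delta_{w_k}$, where $w_k$ increases strictly to $1$. Since $r(w_k)\le\theta(1/w_k-1)$, we can choose the $w_k$ so that $g(1/r(w_k))\ge2^k$ for all $k$. Then Assumption~\ref{H} holds and $J(g)=\infty$.
\end{example}

\begin{thebibliography}{BMMU24}

\bibitem[Ald85]{Aldous}
D.~J. Aldous.
Exchangeability and related topics.
In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII}, Lecture Notes in Math.\ 1117. Springer, 1985.

\bibitem[AN72]{AN}
K.~B. Athreya and P.~E. Ney.
\emph{Branching Processes}. Springer, 1972.

\bibitem[BMMU24]{BMMU}
J.~E. Bj\"ornberg, C.~Mailler, P.~M\"orters and D.~Ueltschi.
A two-table theorem for a disordered Chinese restaurant process.
\emph{Ann. Appl. Probab.} 34(6):5809--5841, 2024. Section numbers refer to arXiv:2303.12623.

\bibitem[CM17]{CM}
D.~Croydon and S.~Muirhead.
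Quenched localisation in the Bouchaud trap model with slowly varying traps.
\emph{Probab. Theory Related Fields} 168, 2017. arXiv:1510.06191.

\bibitem[DMM17]{DMM}
S.~Dereich, C.~Mailler and P.~M\"orters.
Nonextensive condensation in reinforced branching processes.
\emph{Ann. Appl. Probab.} 27, 2017. arXiv:1601.08128.

\bibitem[Gro88]{Gro}
P.~Groeneboom.
Limit theorems for convex hulls.
\emph{Probab. Theory Related Fields} 79:327--368, 1988.

\bibitem[KLMS09]{KLMS}
W.~K\"onig, H.~Lacoin, P.~M\"orters and N.~Sidorova.
A two cities theorem for the parabolic Anderson model.
\emph{Ann. Probab.} 37:347--392, 2009.

\bibitem[LM22]{LM1}
G.~Last and I.~Molchanov.
Poisson hulls. arXiv:2212.02150, 2022.

\bibitem[LM26]{LM2}
G.~Last and I.~Molchanov.
Efron type identities for stopping sets and Poisson hulls. arXiv:2608.06038, 2026.

\bibitem[LP18]{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

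\bibitem[MMS21]{MMS}
C.~Mailler, P.~M\"orters and A.~Senkevich.
Competing growth processes with random growth rates and random birth times.
\emph{Stochastic Process. Appl.} 135, 2021. arXiv:1909.07690.

\bibitem[Pit06]{Pitman}
J.~Pitman.
\emph{Combinatorial Stochastic Processes}. Lecture Notes in Math.\ 1875. Springer, 2006.

\end{thebibliography}

\end{document}
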